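# Characterizing the Program Expressive Power of First-Order Rewritable Existential Rules

Claude

*Autonomous unpublished manuscript*

## Abstract

Sets of tuple-generating dependencies (TGDs) under which every conjunctive query can be rewritten into a database query are central to ontology-mediated query answering. We give two characterizations of the ontologies that such sets express. First, an ontology is defined by a finite rewritable set of TGDs iff it is defined by a possibly infinite set of single-head TGDs whose rewritings are computable. Second, finite rewritable sets capture every rewritable ontology on a subgraph-closed class of queries iff the class has effectively bounded expansion and each quantified variable is close to boundedly many answer variables. They are therefore expressively complete for queries of bounded degree, and for planar or bounded-treewidth queries with a fixed number of answer variables. No recursively enumerable family of rewritable sets has the same power.

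## Introduction

In ontology-mediated query answering (OMQA), a query is evaluated over a database together with an ontology, often a set of TGDs. This is undecidable in general. One of the main remedies is first-order rewritability: the ontology is compiled into the query, which an ordinary database system then evaluates. Linear TGDs (Calì, Gottlob, and Lukasiewicz 2012) and sticky TGDs (Calì, Gottlob, and Pieris 2012) were designed to allow this. The class of all rewritable sets is also known as the class of finite unification sets (Baget et al. 2011), or of sets with bounded derivation depth.

A rule language can be measured in two ways. Its *data expressive power* concerns the databases accepted by a rule set with one fixed query. Here Rudolph and Thomazo (2015) characterized arbitrary TGDs, and Bourgaux et al. (2021) characterized chase-terminating TGDs. For rewritable sets this measure yields just the unions of conjunctive queries. The *program expressive power* (Arenas, Gottlob, and Pieris 2014) concerns all database-query pairs entailed by one rule set. Zhang, Zhang, and You (2016) determined it for disjunctive embedded dependencies. Zhang (2021) did so for disjunctive TGDs, TGDs and linear TGDs, as steps towards a complete picture.

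Rewritable TGDs are missing from this picture. Zhang et al. (2020) studied rewritable ontologies independently of any rule syntax. Ostropolski-Nalewaja et al. (2022) showed that rewritable rule sets can behave very differently from those in the known decidable classes. Larroque, Ostropolski-Nalewaja, and Thomazo (2026) found a limitation: such a set cannot generate arbitrarily large tournaments without generating a loop. We study the question behind these results: *if the queries over an ontology can be rewritten by some algorithm, can the ontology be written as a finite rewritable set of TGDs?*

The usual simulations of Turing machines do not answer it. A rule set must be rewritable over *all* databases, including those that use its auxiliary symbols. Such a database can supply a false or partial computation whose effect appears only after arbitrarily many steps.

We make three contributions. The first is a finite axiomatization theorem: every set of single-head TGDs with computable rewritings, even over an infinite schema, is simulated by a finite rewritable set (Theorem 4). The second determines exactly the subgraph-closed query classes for which the question has a positive answer (Theorem 5). The third draws two consequences. Some rewritable ontology with finite universal models is defined by no finite rewritable set, and no decidable language of rewritable TGDs is as expressive as the whole class.

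## Preliminaries

### Databases and Queries

Terms are constants, nulls or variables, and relation symbols have positive arity. A *schema* is a finite or computable list $P_0,P_1,\dots$ of symbols with computable arities. An *instance* is a set of atoms over constants and nulls. A *database* is a finite instance without nulls.

A conjunctive query (CQ) $q(\bar x)$ is constant-free, and each answer variable in $\bar x$ occurs in one of its atoms. Substituting constants for $\bar x$ gives a Boolean CQ (BCQ). A UCQ is a finite disjunction of CQs. We allow empty conjunctions and disjunctions, and a disjunct may identify answer variables. A finite instance is read as a BCQ by quantifying its nulls.

The *size* of a finite set of atoms is the number of its atoms plus the largest index of a symbol in it. Up to renaming terms, there are finitely many sets of each size. Given UCQs $\delta_P$, we write $q^\delta$ for the result of replacing each atom $P(\bar t)$ of $q$ by $\delta_P(\bar t)$.

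### Existential Rules

A TGD is a constant-free sentence $\beta\to\exists\bar z\,H$, where the body $\beta$ and the head $H$ are conjunctions of atoms. The body may be empty, and every universal variable of $H$ occurs in it. The TGD is *canonical* if $H$ is a single atom. A set of TGDs is *effective* if each symbol occurs in finitely many heads and an algorithm lists these rules, given the symbol.

A *derivation* from $I$ is a sequence $I=J_0\subseteq J_1\subseteq\cdots$. Each step applies one rule to a match of its body, using new nulls for the existential variables. An atom or null is *born* at the step that first adds it. As usual, $I\cup T\models q$ iff $q$ maps homomorphically into some instance derived from $I$ by $T$.

A set $T$ is *rewritable* if every CQ $q(\bar x)$ has a *rewriting*. This is a UCQ $q'(\bar x)$ such that $I\cup T\models q(\bar a)$ iff $I\models q'(\bar a)$, for all databases $I$ over the entire schema of $T$. Equivalently:

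> $(*)$ For every $n$ there is an $n'$ such that, whenever $I\cup T\models q$ for a BCQ $q$ of size at most $n$, some $I'\subseteq I$ of size at most $n'$ satisfies $I'\cup T\models q$.

Indeed, the finitely many small witnesses $I'$ give the disjuncts of a rewriting. When proving $(*)$, we call a quantity *bounded* if it has an upper bound that depends only on the rules and the size of $q$. Rewritings for a finite rewritable set can be computed from the set and the query (König et al. 2015).

### OMQA-ontologies

Let $\mathscr D$ and $\mathscr Q$ be disjoint finite schemas. An *ontology* is an OMQA[CQ]-ontology in the sense of Zhang (2021). It is a set $O$ of pairs $(D,q)$, where $D$ is a nonempty $\mathscr D$-database and $q$ is a $\mathscr Q$-BCQ whose constants occur in $D$. It is closed under conjunction and implication of queries, injective database homomorphisms, and renaming of constants.

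We write $[\![T]\!]$ for the set of such pairs with $D\cup T\models q$, and say that $T$ *defines* this ontology. The rules may use auxiliary symbols.

An ontology $O$ is *rewritable* if an algorithm maps each $\mathscr Q$-CQ $q(\bar x)$ to a $\mathscr D$-UCQ $q^O(\bar x)$ such that $(D,q(\bar a))\in O$ iff $D\models q^O(\bar a)$. Every finite rewritable set defines a rewritable ontology.

## Rewritable TGDs

This section shows that finiteness places no restriction on rewritable canonical TGDs. We first normalize the rules and then encode them by a machine.

### Constructor Rules

A *constructor rule* is a TGD $\beta\to\exists z\,P(z,\bar x)$ with $z\notin\bar x$. We call the first argument of an atom its *key*. Under constructor rules, every derived atom is born together with its key.

**Lemma 1.** *Let $T$ be an effective rewritable set of TGDs. There are an effective rewritable set $T'$ of constructor rules and UCQs $\delta_P$ such that $I\cup T\models q$ iff $I\cup T'\models q^\delta$, for all databases $I$ and BCQs $q$ over the schema of $T$. If $T$ is finite, so is $T'$.*

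Carral et al. (2022) proved a related result on decomposing the heads of finite rule sets.

### Stack Machines

Fix an effective set $T$ of constructor rules. A *list* is a finite sequence of letters from a fixed alphabet and of terms, called *values*. Lists are stored in *cell atoms*
$$\mathit{Nil}(\ell),\qquad \mathit{Val}(\ell,x,\ell'),\qquad \mathit{Let}_a(\ell,\ell').$$
Each of these *defines* the cell $\ell$, and $\ell'$ is its *tail*.

The *code* of an atom $P_i(z,x_1,\dots,x_k)$ is the list $x_1\cdots x_k1^i$. A *token* is an atom $A(z,\ell)$. It *represents* $P_i(z,\bar x)$ if some chain of cell atoms from $\ell$ to a $\mathit{Nil}$ atom spells that code.

A *goal* $C_s(w_1,\dots,w_r)$ consists of a state $s$ and $r$ lists. A *machine* is a finite set of clauses of the forms
$$C_s(\bar t)\leftarrow C_{s'}(\bar t'),\qquad C_s(\bar t)\leftarrow C_{s'}(\bar t'),A(x,t''),\qquad C_{\rm end}(\mathit{nil},\dots,\mathit{nil})\leftarrow\top .$$
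Each list expression is a sequence of letters and value variables, followed by $\mathit{nil}$ or by a list variable. Every list variable of a clause occurs exactly once on each side.

A run uses clauses from left to right. It *reads* the items and $\mathit{nil}$s displayed on the left, and guesses the values that occur only on the right. A clause of the second form *calls* a token without evaluating it. The third form is the *final clause*. The *start goal* of a list $w$ is $C_{\rm start}(w,\mathit{nil},\dots,\mathit{nil})$.

**Lemma 2.** *There is a machine with a set of closing states, which includes* end, *such that:*

- **(M1)** *The length of a run from any goal is at most a function of the lengths of its lists.*
- **(M2)** *Consider a run from the start goal of $w$. If its last goal is not in a closing state, that goal contains all values of $w$ and the keys of all tokens called. If it is in a closing state, the run has read $w$ and its final $\mathit{nil}$. Moreover, the calls then represent the body of an instance of a rule of $T$ whose head has code $w$.*
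- **(M3)** *Every instance of a rule of $T$ arises in this way from a run that ends with the final clause.*

We turn each clause into a *machine rule*, directed from right to left. Each displayed item or $\mathit{nil}$ gets its own cell variable, and the cell variables in the head are existential. For example, $C_s(xL_1,L_2)\leftarrow C_{s'}(L_1,xL_2)$ becomes
$$C_{s'}(\ell_1,\ell')\wedge \mathit{Val}(\ell',x,\ell_2)\to\exists\ell\,\big(C_s(\ell,\ell_2)\wedge \mathit{Val}(\ell,x,\ell_1)\big).$$
One further machine rule creates tokens. It comes from $A(z,L)\leftarrow C_{\rm start}(L,\mathit{nil},\dots,\mathit{nil})$, with $z$ existential.

We also add *free rules*, which have empty bodies. For every nonempty proper subset of the head of a machine rule, a free rule asserts that subset with the same existential variables. For every cell symbol, a free rule creates a new cell with arbitrary value and tail.

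Let $\Sigma_0$ be the resulting finite set. Some of its universal variables occur only in heads. For now they range over all constants and all existing nulls.

### Characterization

**Proposition 3.** *Let $T$ be an effective rewritable set of constructor rules whose schema contains $\mathscr D$. Let $\delta_Q$, for $Q\in\mathscr Q$, be UCQs over that schema. There is a finite rewritable set $\Sigma$ of canonical TGDs such that $D\cup\Sigma\models q$ iff $D\cup T\models q^\delta$, for all $\mathscr D$-databases $D$ and $\mathscr Q$-BCQs $q$ over the constants of $D$.*

*Sketch of Proof.* The set $\Sigma$ is $\Sigma_0$ with input and output rules. Rewriting a query runs the machine, which can read a cell only if the query describes it. When the description is missing, a free rule ends the rewriting. When it is complete, the machine performs one rewriting step of $T$, and the rewritability of $T$ limits the number of such steps needed. By (M2), a false computation supplied by the database only contributes tokens whose values are database constants. These act as additional facts. The appendix gives the full proof. ∎

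**Theorem 4.** *An ontology is defined by a finite rewritable set of TGDs iff it is defined by a possibly infinite set of canonical TGDs for which rewritings exist and are computable.*

*Proof.* For "only if", Lemma 1 and Proposition 3 make the finite set canonical, and its rewritings are computable.

For "if", let $T$ be the given set. Up to renaming, each symbol $P$ has finitely many possible heads $\exists\bar z\,P(\bar t)$. For each such head and each disjunct $\varphi$ of its rewriting, put $\varphi\to\exists\bar z\,P(\bar t)$ into a set $T_1$.

Soundness of the rewritings gives $T\models T_1$. Conversely, the body of a rule of $T$, read as a database, satisfies the rewriting of its head. So $T_1\models T$. Thus $T_1$ is an effective rewritable set equivalent to $T$. Apply Lemma 1 and Proposition 3. ∎

## Rewritable TGDs over Query Classes

We now start from an arbitrary rewritable ontology, given only by its rewriting algorithm.

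### Sparse Classes

A *marked graph* is a finite graph in which some vertices are marked. The graph of a CQ has the variables as vertices, joins variables that share an atom, and marks the answer variables. Let $\mathcal G$ be an isomorphism-closed class of marked graphs. A *$\mathcal G$-query* is a BCQ $q(\bar a)$ such that the graph of $q(\bar x)$ is in $\mathcal G$.

The *$r$-subdivision* of a graph replaces each edge by a path of length $r$. We call $\mathcal G$ *sparse* if there is a computable function $d$ such that, for all $G\in\mathcal G$ and $r\ge1$:

- **(S1)** If the $r$-subdivision of $H$ is a subgraph of the unmarked part of $G$, then $|E(H)|\le d(r)\,|V(H)|$.
- **(S2)** Every unmarked vertex reaches at most $d(r)$ marked vertices by paths of length at most $r$ with unmarked inner vertices.

Condition (S1) is bounded expansion (Nešetřil and Ossona de Mendez 2012) with a computable bound. Classes of bounded degree are sparse. So are classes that exclude a fixed minor and have boundedly many marked vertices.

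### Characterization

We say that $\Sigma$ *captures $O$ on $\mathcal G$* if $[\![\Sigma]\!]\subseteq O$ and $[\![\Sigma]\!]$ contains every pair of $O$ whose query is a $\mathcal G$-query. Thus $\Sigma$ never gives a wrong answer, and it gives all answers to $\mathcal G$-queries.

**Theorem 5.** *Let $\mathcal G$ be closed under subgraphs. Every rewritable ontology is captured on $\mathcal G$ by a finite rewritable set of TGDs iff $\mathcal G$ is sparse.*

For "if" we need a known result. In a linearly ordered graph, $v$ *weakly $r$-reaches* $u$ if some path of length at most $r$ from $v$ to $u$ has $u$ as its least vertex.

**Theorem 6** (Zhu 2009; Grohe et al. 2018; van den Heuvel and Kierstead 2021). *For every computable $d$ there is a computable $w$ with the following property. Every unmarked graph satisfying (S1) for all $r$ has a single linear order in which, for all $r$, each vertex weakly $r$-reaches at most $w(r)$ vertices.*

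The first two papers give explicit bounds on the weak coloring numbers, with a separate order for each $r$. The third gives one order $\sigma$ with $\mathrm{scol}_r(G,\sigma)\le(2^r+1)\,\mathrm{scol}_{2r}(G)^{4r}$ for all $r$. These combine through the inequalities $\mathrm{scol}_r\le\mathrm{wcol}_r\le\mathrm{scol}_r^{\,r}$, which hold for each order (Kierstead and Yang 2003).

We construct an infinite rule set in which each new element carries increasingly detailed statements about itself and boundedly many older elements. It may make a statement only if an older element, or the data, guarantees a witness.

A *pattern* consists of a finite set of variables, a set of $\mathscr Q$-atoms over them, and a partial assignment of terms to the variables. Assigned variables are *pinned*. A pattern $\theta'$ *yields* $\theta$ if some homomorphism from $\theta$ to $\theta'$ sends each pinned variable to a variable pinned to the same term. A *weakening* unpins some variables. A *claim* is a pattern with exactly one variable pinned to a placeholder $\star$. We write $\theta[p]$ for the result of replacing $\star$ by $p$.

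Fix a rewritable ontology $O$ and a computable function $s$. A claim *of level $k$* has at most $s(k)$ variables. Apart from the choice of pinned terms, such claims have finitely many forms, and we take one symbol for each form and level. We write $N_k(u,u';\theta)$ for the atom with key $u$, *link* $u'$, and the pinned terms of $\theta$ other than $\star$ as further arguments. A *thread* of $p$ is a sequence
$$N_0(p,p_1;\theta_0),\ N_1(p_1,p_2;\theta_1),\ \dots,\ N_j(p_j,p_{j+1};\theta_j).$$

The set $T_{O,s}$ contains the rules $\to\exists u\,E_k(u)$ for all $k$. It also derives $\exists u\,N_k(u,u';\theta)$ whenever both of the following hold:

- **(a)** Either $E_{k+1}(u')$ holds, or some $N_{k+1}(u',u'';\theta')$ holds with $\theta'$ yielding $\theta$.
- **(b)** Every weakening $\eta$ of $\theta$ without $\star$ is *promised* in one of two ways.
  - *By the data:* its pinned terms occur in $\mathscr D$-atoms and satisfy $\eta^O$, where $\eta$ is read as a CQ.
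  - *By a pinned term $p$ of $\eta$:* $p$ has a thread up to level $k+1$ such that $\theta_{k+1}[p]$ yields $\eta$.

For each symbol these conditions form a computable UCQ. So $T_{O,s}$ is an effective set of constructor rules.

Let $\delta_Q(\bar y)$ say that either the $O$-rewriting of $Q(\bar y)$ holds, or $Q(\bar y)$ is a fully pinned atom of $\theta[u]$ for some atom $N_0(u,u';\theta)$.

**Proposition 7.** *The set $T_{O,s}$ is rewritable, and $D\cup T_{O,s}\models q^\delta$ implies $(D,q)\in O$. If $\mathcal G$ is sparse, then $s$ can be chosen so that the converse holds for all $\mathcal G$-queries.*

For "only if" we use a limitation of all finite rewritable sets. Let $T'$ be a finite rewritable set of constructor rules, and let $J$ be the result of a fair derivation from $D$. Consider steps that lead from a null to an argument of the atom born with it. Let $\mathrm{Anc}_m(t)$ consist of the atoms born with the nulls reachable from $t$ in fewer than $m$ such steps.

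**Lemma 8.** *From a UCQ $\varphi(x,y)$ one can compute an $m$ such that, for all $D$ and all terms $t,t'$ of $J$,*
$$J\models\varphi(t,t')\quad\text{iff}\quad D\cup\mathrm{Anc}_m(t)\cup\mathrm{Anc}_m(t')\cup T'\models\varphi(t,t'),$$
*where all terms on the right are read as constants.*

The proof adapts the minimal-witness argument of Larroque, Ostropolski-Nalewaja, and Thomazo (2026). A counting argument then gives the following.

**Proposition 9.** *There are rewritable ontologies $O_1$ and $O_2$ such that, for every subgraph-closed $\mathcal G$ and $i\in\{1,2\}$, the following holds. If a finite rewritable set captures $O_i$ on $\mathcal G$, then $\mathcal G$ satisfies (S$i$) with a computable bound.*

*Proof of Theorem 5.* The "if" direction follows from Propositions 7 and 3. The "only if" direction is Proposition 9. ∎

For sparse classes, the existence of a rewriting algorithm is therefore the only condition for definability.

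**Corollary 10.** *Let $\mathcal G$ be decidable, subgraph-closed and sparse. An ontology $O$ agrees with some finite rewritable set on all $\mathcal G$-queries iff rewritings $q^O$ exist and can be computed for all CQs with graph in $\mathcal G$.*

*Proof.* Necessity is immediate. For sufficiency, let $O'$ contain $(D,q)$ if $q$ follows from a conjunction of $\mathcal G$-queries $p$ with $(D,p)\in O$. Then $O'\subseteq O$, and the two agree on $\mathcal G$-queries.

If $q$ has $n$ atoms, at most $n$ atoms of the conjunction are needed, and the resulting subqueries are still $\mathcal G$-queries. There are finitely many such conjunctions, counting the possible equalities among answer variables. Combining their rewritings gives a rewriting for $O'$. Apply Theorem 5 to $O'$. ∎

**Example 1.** Consider the rules
$$\textstyle\bigwedge_{i,j\le n}E(x_i,x_j)\to\exists y\,\bigwedge_{i\le n}S(y,x_i)\qquad(n\ge1).$$
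They have computable rewritings, since a query uses only boundedly many neighbors of each $y$. Every database has a finite universal model, with one new element per clique. Yet the argument for (S2) in the appendix, with $r=1$, shows that no finite rewritable set defines their ontology. In particular, "canonical" cannot be dropped from Theorem 4.

**Corollary 11.** *For every recursively enumerable family of finite rewritable sets, some finite rewritable set defines an ontology that no member of the family defines.*

*Proof.* Let $p_n$ assert a directed path of length $n$ from a $\mathit{Start}$-vertex to an $\mathit{End}$-vertex. For an infinite decidable set $K$, let $O_K$ consist, for every $D$, of the consequences of $\{p_n:n\in K\}$. It contains $p_n$ iff $n\in K$.

Membership in $O_K$ is decidable componentwise. A connected query with $m$ variables that uses both endpoint symbols can map to $p_n$ only for $n\le m$. Any other connected query maps to some $p_n$ iff it maps to all $p_n$ with $n\ge m$. So $O_K$ is rewritable. By Theorem 5 for graphs of degree at most two, a finite rewritable set defines it.

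Now enumerate the family as $\Sigma_0,\Sigma_1,\dots$ and fix a nonempty database $D$. Let $K$ contain all odd numbers, and $2i$ exactly when $D\cup\Sigma_i\not\models p_{2i}$. Then $K$ is decidable, and no $\Sigma_i$ defines $O_K$. ∎

## Conclusion and Related Work

We have characterized the ontologies of finite rewritable TGD sets by their infinite axiomatizations. We have also determined the subgraph-closed query classes on which these sets capture every rewritable ontology. We do not have a purely model-theoretic criterion for the definability of an individual ontology over all CQs. Lemma 8 gives a necessary condition and Theorem 5 gives a sufficient one.

Theorem 4 is an analogue, preserving rewritability, of finite axiomatizability with additional predicates (Kleene 1952; Craig and Vaught 1958). Our free rules extend the idea of making dangling parts of a query trivially true, which appears in the examples of Ostropolski-Nalewaja et al. (2022).

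Zhang et al. (2020) proved that rewritable ontologies have no universal language, using an ontology that counts database elements and so is not definable by TGDs. Corollary 11 obtains nonexistence within rewritable TGDs. Bourgaux et al. (2021) have a comparable result for terminating rules.

Esperet, Harms, and Kupavskii (2022) identified bounded expansion as the threshold for sketching small distances in monotone graph classes. Lemma 8 provides labels of the equality-based kind used in that area, and our argument for (S1) is in the same spirit.

## Appendix: Detailed Proofs

### Proof of Lemma 1

Write each $\rho\in T$ as $\beta\to\exists z_1\cdots z_m\,H$ with $m\ge1$, adding an unused variable if necessary. Let $\bar x$ list the universal variables of $H$, and take new symbols $N_{\rho,1},\dots,N_{\rho,m}$.

Let $\delta_P(\bar y)$ say that either $P(\bar y)$ holds or, for some $\rho$, it is an atom of $H$ under values satisfying $N_{\rho,m}(z_m,\dots,z_1,\bar x)$. This is a computable UCQ because $T$ is effective. The set $T'$ consists of the rules
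$$\beta^\delta\to\exists z_1\,N_{\rho,1}(z_1,\bar x),$$
$$N_{\rho,i}(z_i,\dots,z_1,\bar x)\to\exists z_{i+1}\,N_{\rho,i+1}(z_{i+1},\dots,z_1,\bar x)\qquad(i<m),$$
where the first is split into one rule per disjunct. Write $J^\delta$ for the instance that the $\delta_P$ define in $J$.

Let $I$ be any database over the new schema. Obtain $I^+$ by continuing each $N_{\rho,i}$-atom of $I$ up to $N_{\rho,m}$. A *block* is a sequence of $m$ steps that produces $N_{\rho,1},\dots,N_{\rho,m}$ from one match of $\beta^\delta$. A fair sequence of blocks from $I^+$ yields a model of $T'$. Hence $I\cup T'\models q$ iff $q$ maps into an instance $J$ obtained from $I^+$ by finitely many blocks. A block changes $J^\delta$ exactly as an application of $\rho$ does. This proves the stated equivalence.

To prove $(*)$, consider finite triples $(F,B,G)$, where $F\subseteq I^+$, $B$ is a set of blocks, and $G\subseteq J^\delta$. Read a triple as the conjunction of $F$, the atoms of the blocks, and $G^\delta$, with nulls quantified. The image of $q$ is covered by a bounded triple.

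If $B\ne\emptyset$, let $e$ be its last block and $J_e$ the instance just after $e$. Apply $(*)$ for $T$ to $J_e^\delta$, reading its terms as constants. We obtain a bounded $G'\subseteq J_e^\delta$ that entails $G$ with these terms fixed. Delete $e$ from $B$, delete from $G'$ the atoms contributed by $e$, and add the instantiated body of $e$. The nulls born in $e$ no longer occur, so the new triple entails the old one under $T'$.

After boundedly many rounds, $B$ is empty. One more application of $(*)$, now to $(I^+)^\delta$, leaves a bounded subset of $I^+$. Replace each of its derived atoms by the atom of $I$ that it continues. ∎

### Proof of Lemma 2

The machine has four phases and never returns to an earlier one.

1. It pops the input, including its $\mathit{nil}$. Values go to a *store*, a pair of stacks used as a tape with a cursor. A work stack records the *shape* of the input, obtained by replacing each value by a fixed letter.
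2. It computes a *script* from the shape, using letters only.
3. It discards some initial alternatives of the script and executes the next one. Every step pops a letter of the script.
4. In the closing states, it empties all stacks and applies the final clause.

Script instructions can do the following:

- move the cursor, or insert a guessed value into the store;
- compare two stored values through a buffer stack;
- push a letter or the scanned value onto an output stack;
- call the token whose key is the scanned value and whose list is the output stack, leaving that stack empty;
- enter Phase 4.

For the shape of a code of $P_i$, the script has one alternative for each rule with head symbol $P_i$. The alternative tests the equalities in the head, guesses the other body variables, builds and calls the body atoms, and enters Phase 4. For any other shape there are no alternatives. The script is computable because $T$ is effective. No value leaves the store before Phase 4, so (M2) and (M3) hold.

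For (M1), only Phase 2 needs care, since it must stop from every goal. We use a standard device (cf. Davis 1956). Fix a Turing machine that computes the script and halts on all inputs. Phase 2 repeats the following pass, where $t$ is the height of a clock stack. It clears the scratch stacks and simulates $t$ steps on a copy of the shape. It exits with the result if the simulation has halted, and otherwise increases $t$.

A pass is a fixed sequence of loops, each controlled by emptying a stack. So it ends or gets stuck wherever it is entered. After the first pass, the shape stays fixed and $t$ grows. Hence Phase 2 stops.

Thus no run is infinite. Identifying all values turns every run into a run of a finitely branching system, so König's lemma gives (M1). ∎

### Proof of Proposition 3

By (M3), $\Sigma_0$ *simulates* $T$. Given tokens representing the body of a rule instance, it follows the corresponding run backwards and derives a token with a new key that represents the head.

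We first prove $(*)$ for $\Sigma_0$. Fix a database $I$, a derivation $J_0,\dots,J_N$ from $I$, and the image $F\subseteq J_N$ of a query. Every cell atom in a head defines an existential variable. So a null is defined by at most one cell atom, which is born with it. Call tokens and $C_s$-atoms *main atoms*.

The *anchors* are all constants and the nulls of $F$. The *path* from a term follows defining atoms and their tails until it uses a $\mathit{Nil}$ atom or reaches an anchor. It is empty if the term is an anchor. It *fails* if it reaches a non-anchor without a defining atom. Paths are finite, since the tail of a null cell is older or lies further along in the same head.

The paths of a main atom start at its list arguments. The path of a cell atom starts at its tail, if it has one. A *root* is a main atom, or a cell atom defining an anchor, none of whose paths fails. Its *piece* consists of the root and its paths, with the non-anchor cells of each path renamed to nulls used nowhere else. Token keys, values and anchors are not renamed.

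For a set $R$ of roots, let $[R]$ be the union of their pieces. The size of $R$ means the size of $[R]$. Write $R\sqsubseteq R'$ if $[R]$ maps, fixing constants, into an instance derived from $[R']$. This relation is transitive. All atoms of $F$ and of $I$ are roots and are their own pieces.

**Claim 1.** *For every set $R\subseteq J_t$ of roots there is a set $R'\subseteq J_{t-1}$ of roots with $R\sqsubseteq R'$ whose size exceeds that of $R$ by at most a constant.*

*Proof.* Let $H$ be the head instantiated at step $t$, and put $R_0=R\cap J_{t-1}$. The nulls born at step $t$ do not occur in $[R_0]$. The cells of $H$ form disjoint chains, and paths stop at anchors. So each atom of $H$ occurs at most once in the pieces of $R\setminus R_0$. Let $H'$ be the set of those that occur. Then $[R]$ consists of $[R_0]$, one copy of $H'$, and renamed paths hanging from the list variables of $H'$.

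Suppose that the step applies a machine rule and $H'=H$. Add to $R_0$ the main atoms of the instantiated body and those of its cell atoms that define anchors. Each list variable occurs exactly once in the body and once in the head. Hence these atoms are roots, and their pieces contain a match of the body with the same hanging paths. One application of the rule restores $H$.

Otherwise take $R'=R_0$. Free rules rebuild the hanging paths from their ends, and then rebuild $H'$.

In either case, an older null that no longer occurs in $[R']$ is needed only for universal variables absent from the bodies used. It can be sent to any constant. ∎

The first case has a local form. Let $\alpha\in R$ be a main atom born at a step that creates no anchor. That step applied a machine rule, because a main atom from a free rule would have a failing path. The piece of $\alpha$ contains the whole head and renames its new cells. We can therefore replace $\alpha$ by the roots of the body as above, whatever else $R$ contains. If $\alpha$ is a token, this requires that its key occur nowhere else in $[R]$. We call this operation *unfolding* $\alpha$.

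**Claim 2.** *Suppose that no anchor is born in steps $t+1,\dots,t'$. For every set $R\subseteq J_{t'}$ of roots there is a set $R'\subseteq J_t$ of roots with $R\sqsubseteq R'$ whose size is at most a function of the size of $R$.*

*Proof.* Call the constants and the atoms and nulls of $J_t$ *old*, and all other atoms and nulls *new*. Every new root is a main atom. Its *history* is obtained by repeatedly passing to the $C_s$-atom in the body of the step that produced the current atom. The history ends at an old atom or at the final clause. All its members are roots.

A *reading* of a main atom chooses, for each list argument, a finite chain of cell atoms that ends in $\mathit{Nil}$ or stops at an anchor. Unlike a path, it may pass through anchors. Putting $\mathit{nil}$ at each stop turns a reading into a goal, or into a list in the case of a token.

The cells created with a new main atom are non-anchors with unique defining atoms. So every reading begins with these cells, the corresponding clause applies to it, and the result is a reading of the body. It follows that a history is a run from any reading, taking the start goal in the case of a token. This run never reads a $\mathit{nil}$ added at a stop. By (M1), the length of the history is bounded in terms of the piece.

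We now proceed in three stages.

*Stage 1.* Unfold the histories of all new $C_s$-atoms in $R$. This gives a bounded $R_1$ with $R\sqsubseteq R_1$ whose new members are tokens.

*Stage 2.* Consider all new tokens of $J_{t'}$ that are roots. Call such a token *regular* if its history reaches a closing state, and *early* otherwise.

The history of an early token ends at an old atom. Chains from an old atom contain only old terms. By (M2), all values in every reading of the token are therefore old, as are the keys of all tokens it calls. Those called tokens are then old themselves.

The list of a regular token consists of new cells, by (M2). The token thus represents exactly one atom, and its calls represent the body of a rule instance with that head.

Let $B$ be the set of atoms represented by old or early tokens. No key of a regular token occurs in $B$. Every token that represents an atom is a root. Hence the atoms of the regular tokens, in order of birth, form a $T$-derivation from a finite part of $B$.

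Let $G$ be the set of atoms represented by the regular tokens of $R_1$. Apply $(*)$ for $T$, reading the terms of $B$ as constants. We obtain a bounded $B'\subseteq B$ that entails $G$ with these terms fixed.

Replace the regular tokens of $R_1$ by the roots along chains representing the atoms of $B'$. These roots are tokens and cell atoms that define anchors. The result $R_2$ is bounded, and $[R_2]$ represents $B'$. Since $\Sigma_0$ simulates $T$, it derives from $[R_2]$ a representation of $G$ with only regular keys renamed. Those keys occur in no piece of an old root or an early token. So $R_1\sqsubseteq R_2$.

*Stage 3.* The new members of $R_2$ are early tokens. All values in $[R_2]$ are old, so each of their keys occurs only once. Unfold their histories. All tokens called are old, and we obtain the required $R'\subseteq J_t$. ∎

Only boundedly many steps create anchors. Starting from $F$, apply Claim 1 at these steps and Claim 2 between them. This yields a bounded $I'\subseteq I$ with $F\sqsubseteq I'$, which proves $(*)$ for $\Sigma_0$.

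Next, obtain $\Sigma_1$ by adding two groups of rules. *Input rules* create, for each $\mathscr D$-atom, a token representing it on new cells. *Output rules* derive $Q(\bar y)$ from tokens representing a disjunct of $\delta_Q(\bar y)$.

The symbols of $\mathscr D$ occur in no head, those of $\mathscr Q$ occur in no body, and output rules create no nulls. So input steps can be placed first and output steps last. Undoing the boundedly many such steps that a match uses shows that $\Sigma_1$ satisfies $(*)$.

By simulation, $D\cup T\models q^\delta$ implies $D\cup\Sigma_1\models q$. For the converse, repeat the analysis of Stage 2 with the input tokens as the database, $t=0$, and no null anchors. There are no old $C_s$-atoms, and hence no early tokens. So the represented atoms are obtained from $D$ by a $T$-derivation, as required.

It remains to meet the syntactic requirements. Guard each head-only universal variable by a new symbol $\mathit{Dom}$, and add rules that put every argument of every atom into $\mathit{Dom}$. A derivation never needs constants outside the database and the query, since a null from the free rule for $\mathit{Nil}$ can replace them. Thus entailment is unchanged for queries over the constants of the database, and $\mathit{Dom}$-atoms in such queries are always true. Property $(*)$ persists if we add to each witness one database atom for each constant of the query.

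Finally, apply Lemma 1 to this finite set. Recover each $Q\in\mathscr Q$ by the rules that derive $Q$ from the disjuncts of its new definition, omitting the disjunct $Q$ itself. As before, such output rules preserve $(*)$. The result is finite, canonical and rewritable. ∎

### Proof of Proposition 7

Apply (b) to the weakenings with a single pinned variable. It shows that each pinned term of a derived atom, other than $\star$, occurs in a $\mathscr D$-atom or is the key of an $N_0$-atom. In particular, the rules are TGDs.

**Rewritability.** Let $F$ be the image of a query in an instance derived from an arbitrary database $I$. Suppose that $F$ contains $n$ nulls. The *level* of a null is the index $k$ of the $N_k$- or $E_k$-atom born with it. The nulls of $F$ are keys, links or pinned terms of its atoms, so their levels are at most some bounded $k_0$.

Let $\mathrm{rank}(u)$ be the number of nulls of $F$ born no earlier than $u$. Call a null $u$ *kept* if it is reachable from a null of $F$ by zero or more links and
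$$\mathrm{level}(u)\le k_0+\mathrm{rank}(u).$$
All nulls of $F$ are kept, and at most $n(k_0+n+1)$ nulls are kept in total. For a claim $\theta$, let $\theta^-$ unpin the variables pinned to nulls outside $F$.

We derive the kept nulls again, in order of birth. An atom $E_k(u)$ is unchanged. An atom $N_k(u,u';\theta)$ becomes $N_k(u,u^*;\theta^-)$. Here $u^*=u'$ if $u'$ is a constant or is kept, and otherwise $u^*$ is a new $E_{k+1}$-null. The atoms of $F$ are unchanged by this process.

Condition (a) still holds, because if $\theta'$ yields $\theta$, then both $\theta'$ and $\theta'^-$ yield $\theta^-$.

For (b), let $\eta$ be a weakening of $\theta^-$ without $\star$. It is also a weakening of $\theta$, so it was promised. A promise by the data or by a constant uses only atoms of $I$ and remains valid.

Otherwise it was promised by a null $p$ of $F$ born before $u$. Every null key $p_j$ on the relevant thread satisfies
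$$\mathrm{rank}(p_j)\ge\mathrm{rank}(p)\ge\mathrm{rank}(u)+1 .$$
Its level is at most $k+1\le k_0+\mathrm{rank}(u)+1$. So it is kept and has already been derived again. If the thread reaches a constant key, its remainder lies in $I$. The last claim of the thread, with $p$ in place of $\star$, still yields $\eta$, since $\eta$ pins only constants and nulls of $F$.

We have derived $F$ by boundedly many steps of bounded level. These steps use a bounded subset of $I$, which proves $(*)$.

**Soundness.** Let $D$ be a nonempty $\mathscr D$-database. Let $U$ be the union of all queries $q$ with $(D,q)\in O$, with their variables renamed apart and with the constants of $D$ included in its domain. By closure under conjunction and implication, $U\models q$ iff $(D,q)\in O$.

We define a map $h$ into $U$ that fixes constants. We extend it to the keys of $N_0$-atoms in order of birth, maintaining this invariant: for every claim $\theta$ on the thread of $p$, the pattern $\theta[p]$ has a match in $U$ that agrees with $h$ on its pinned terms.

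Let $v$ be the next such key. Its links lead to a last $N_k$-atom, whose link is an $E_{k+1}$-null. By (a), the claim $\theta$ of that atom yields all claims on the thread. Unpinning only $\star$ gives a promised pattern $\eta$. If the data promise it, it has a match in $U$ by the definition of $\eta^O$. If an older key promises it, it has a match by the invariant. Let $h(v)$ be the image of the variable that was pinned to $\star$.

The invariant shows that $h$ maps every atom defined by $\delta$ into $U$. Hence $D\cup T_{O,s}\models q^\delta$ implies $(D,q)\in O$.

**Completeness.** Let $(D,q(\bar a))\in O$, where the graph of $q(\bar x)$ is in $\mathcal G$. Order its quantified variables $v_1<\dots<v_n$ by Theorem 6. For each quantified variable $v$, let $W_k(v)$ consist of:

- the quantified variables that $v$ weakly $2^k$-reaches in the unmarked part;
- the answer variables that $v$ reaches by paths of length at most $2^k$ with unmarked inner vertices.

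By Theorem 6 and (S2), $|W_k(v)|\le b(k)$ for a computable $b$ that depends only on $\mathcal G$. The sets increase with $k$. Also, $W_0(v)$ contains all variables of each atom whose largest quantified variable is $v$.

Joining two paths at $v$ gives the following property.

> **(W)** If $p\in W_k(v)$ is quantified, then $W_{k+1}(p)$ contains all answer variables in $W_k(v)$ and all quantified $u\le p$ in $W_k(v)$.

Let $q|W$ be the pattern obtained from $q$ by pinning the answer variables in $W$ to their constants, and the other variables in $W$ to terms that name them. We choose subpatterns $\theta_k(v)$ of $q|W_k(v)$ that contain $W_k(v)$.

Let $\theta_0(v)$ consist of all atoms on $W_0(v)$, and put $s(0)=b(0)$. To obtain $\theta_{k+1}(v)$, consider all patterns with at most $s(k)$ variables that $q|W_{k+1}(v)$ yields. Choose one witnessing homomorphism for each, up to renaming, and take the union of their images with $W_{k+1}(v)$. The number of variables is at most a number $s(k+1)$ computable from $s(k)$, $b(k+1)$ and $\mathscr Q$. This defines $s$ independently of $q$.

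By construction, $\theta_{k+1}(v)$ yields $\theta_k(v)$. Now let $\eta$ be a weakening of $\theta_k(v)$ in which $v$ is unpinned. If $\eta$ pins only answer variables, then $q(\bar a)$ implies $\eta$, so the data promise $\eta$. Otherwise let $p<v$ be the largest quantified variable it pins. By (W), $q|W_{k+1}(p)$ yields $\eta$, and therefore so does $\theta_{k+1}(p)$.

For $i=1,\dots,n$, create an $E_{n-i+1}$-null and then a thread for $v_i$, from level $n-i$ down to level $0$. Use the claims $\theta_k(v_i)$, replacing the name of $v_i$ by $\star$ and the name of each smaller variable by its level-$0$ key. Each smaller variable has a thread up to at least level $n-i+1$. So (a) and (b) hold at every step.

An atom of $q(\bar a)$ with a quantified variable is now defined by $\delta$ through the $N_0$-atom of its largest such variable. The remaining atoms are defined through their $O$-rewritings. Thus $D\cup T_{O,s}\models q(\bar a)^\delta$. ∎

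### Proof of Lemma 8

The "if" direction holds because $J$ is a model of $T'$.

For "only if", let $m$ bound the number of atoms in each disjunct of a rewriting of $\varphi$. Consider the sets $F\subseteq J$ of at most $m$ atoms that entail $\varphi(t,t')$ under $T'$. Choose one that minimizes the sum of $2^i$ over the steps $i$ at which its derived atoms were born.

Suppose that a derived atom of $F$ has a key that differs from $t$ and $t'$ and occurs in no other atom of $F$. Replace this atom by the body that produced it. The new set still entails $\varphi(t,t')$, so a subset of at most $m$ atoms does too. That subset has a smaller sum, a contradiction.

So the key of every derived atom of $F$ is $t$, $t'$, or an argument of a younger atom of $F$. As $|F|\le m$, we get $F\subseteq D\cup\mathrm{Anc}_m(t)\cup\mathrm{Anc}_m(t')$. ∎

### Proof of Proposition 9

In both parts, let $\Sigma$ be the capturing set, take $T'$ and $\delta$ from Lemma 1, and let $J$ be as in Lemma 8. Then $J^\delta$ satisfies exactly the $\mathscr Q$-BCQs entailed by $D\cup\Sigma$.

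Given $\varphi$, describe a term $t$ and $\mathrm{Anc}_m(t)$ by a tuple of $N$ terms and a *type*. The type records the position of $t$, which entries are equal, which are constants, and the atoms of $\mathrm{Anc}_m(t)$. There are at most $M$ types, and both $N$ and $M$ are computable from $\varphi$. By Lemma 8, for fixed $D$ the truth of $\varphi(t,t')$ depends only on the two types, the equalities between the two tuples, and the identities of their constant entries.

**Condition (S1).** Let $\mathscr D=\{P\}$ with $P$ unary, and $\mathscr Q=\{R,B\}$ with both symbols binary. Let $O_1$ contain $(D,q)$ iff $q$ is constant-free and no ordered pair of its variables is joined by both a nonempty directed $R$-walk and a nonempty directed $B$-walk. This condition is decidable and is preserved by conjunction and implication. So $O_1$ is an ontology whose rewritings are all true or false.

Fix $D=\{P(a)\}$. Suppose that the $r$-subdivision of an $n$-vertex graph $H$ lies in the unmarked part of a member of $\mathcal G$. Take a bipartite subgraph of $H$ with $e\ge|E(H)|/2$ edges, directed from left to right. We may assume that $e\ge n\ge1$.

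For each coloring of these edges by $R$ and $B$, replace every edge by a directed path of length $r$ in its color. The result is a $\mathcal G$-query in $O_1$, so it has a match in $J^\delta$. Since $[\![\Sigma]\!]\subseteq O_1$, no pair in $J^\delta$ is joined by paths of both colors. Hence an edge has color $R$ iff its image satisfies $\varphi^\delta$, where $\varphi$ asserts an $R$-path of length $r$.

The coloring is therefore determined by the types of the images of the $n$ vertices and by $N^2$ edge sets $E_{ij}$. Here $E_{ij}$ contains an edge if entry $i$ of its left end equals entry $j$ of its right end. An edge belongs to $E_{ij}$ iff its ends are connected in $E_{ij}$. So $E_{ij}$ is determined by a spanning forest, and has at most $\sum_{l\le n}\binom el\le(3e/n)^n$ possible values. Consequently,
$$2^e\le M^n(3e/n)^{nN^2}.$$
With $x=e/n$, this says $2^x\le M(3x)^{N^2}$. It bounds $x$, and hence $|E(H)|/|V(H)|$, by a computable function of $r$.

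**Condition (S2).** Let $\mathscr D=\{E\}$ and $\mathscr Q=\{S\}$, both binary. Let $O_2$ contain $(D,q)$ iff:

- no constant has an outgoing edge in $q$;
- $E(a,b)\in D$ whenever the constants $a,b$, possibly equal, are reachable by directed walks from one variable of $q$.

Walks cannot pass through constants, so $O_2$ is closed under conjunction. A homomorphism into such a query sends variables with outgoing edges to variables, so $O_2$ is closed under implication. Each rewriting is either false or a conjunction of $E$-atoms. Thus $O_2$ is a rewritable ontology.

Suppose that an unmarked vertex $y$ of a member of $\mathcal G$ reaches at least $rn$ marked vertices as in (S2). In a breadth-first tree formed from these paths, some $n$ of them lie at the same depth $r'\le r$. Direct the subtree leading to them away from $y$. This gives a CQ $q(x_1,\dots,x_n)$ whose graph is in $\mathcal G$.

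Let $D$ have the constants $a_1,b_1,\dots,a_n,b_n$ and all $E$-facts except $E(a_i,b_i)$ and $E(b_i,a_i)$ for $i\le n$. Let $\varphi$ assert an $S$-path of length $r'$. For every choice of $c_i\in\{a_i,b_i\}$, we have $(D,q(\bar c))\in O_2$. So some term $t$ of $J$ satisfies $\varphi^\delta(t,c_i)$ for all $i$.

Since $[\![\Sigma]\!]\subseteq O_2$, no term is related in this way to both $a_i$ and $b_i$. The set of constants $c$ with $\varphi^\delta(t,c)$ therefore takes at least $2^n$ values as $t$ varies. It is determined by the type of $t$ and the constants in its tuple. Hence
$$2^n\le M(2n+1)^N .$$
Taking the maximum over $r'\le r$ bounds $n$ by a computable function of $r$, which proves (S2). ∎
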